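\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\title{\bf Constant-Dimension Codes that\\ Asymptotically Meet the Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of finding the largest code of $\ell$-dimensional subspaces of
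$\F_q^N$ with minimum subspace distance $2d$ is considered.
The Reed-Solomon-like codes of K\"otter and Kschischang are optimal up to a
constant factor. For fixed $q$ and $d$, this factor had been removed only for
codewords of very small dimension.
It is shown that for every $q$ and $d$ there is an $\alpha>0$ such that the
packing bound is attained up to a factor $1-O(N^{-1/(3d)})$ for all
$\ell\le\alpha N$. This answers, for small $\alpha$, a question of Blackburn and
Etzion. It follows that the packing bound is asymptotically tight, uniformly in
$q$ and $d$, whenever $\ell=o(N)$.
The codes are obtained from a small packing with multiplicities, whose overlaps
are removed by parity checks built from linearized polynomials.
\end{abstract}

\section{Introduction}

Subspace codes \cite{KK08} protect a transmission that uses random linear
network coding against corrupted and missing packets. A message is represented
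by an $\ell$-dimensional subspace of $\F_q^N$, and a code of minimum distance
$2d$ tolerates any $d-1$ errors and erasures. The basic combinatorial question
is to determine the largest size $\cA_q(N,2d,\ell)$ of such a code.

Let $d\le\ell\le N/2$, and put $t=\ell-d+1$ and $m=N-\ell$.
K\"otter and Kschischang \cite[Theorem~14]{KK08} gave Reed-Solomon-like codes
with $q^{mt}$ codewords and showed that these are within a factor $4$ of a
Singleton bound. Their codes are liftings of maximum rank-distance codes
\cite{De78,Ga85,SKK08}, and also appear in \cite{WXS03}.
A sharper upper bound is the \emph{packing bound} \cite{WXS03}, which expresses
the fact that no $t$-dimensional subspace lies in two codewords:
\begin{equation}\label{eq:packing}
\cA_q(N,2d,\ell)\le \cB_q(N,2d,\ell):=\frac{\gc{N}{t}}{\gc{\ell}{t}}
=q^{mt}\prod_{s=d}^{\ell}\frac{1-q^{-m-s}}{1-q^{-s}} .
\end{equation}
The ratio of $q^{mt}$ to this bound tends to one when $q$ or $d$ grows, but not
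otherwise. For $q=d=2$ and large $\ell$ it is about $0.578$.

Many later constructions, surveyed in \cite{Ku25}, add codewords to the lifted
codes or combine several of them. For example, the multilevel construction of
Etzion and Silberstein \cite{ES09} reaches the ratio $0.625$ for $q=d=2$,
$\ell=30$ and large $N$ \cite{BE12,ES13}. Heinlein and Kurz \cite{HK17} discuss
the constant-factor gap that remains when $\ell$ grows with $N$.
For \emph{fixed} $q$, $d$ and $\ell$, Blackburn and Etzion \cite{BE12} proved
that the ratio $\cA_q/\cB_q$ tends to one, using the nibble method of Frankl and
R\"odl \cite{FR85}. Keevash, Sah and Sawhney \cite{KSS22} even obtained equality
for large $N$ under the necessary divisibility conditions. These arguments treat
a codeword as a hyperedge of size $\gc{\ell}{t}$, and the error term of
\cite{BE12} is nontrivial only for $\ell=O(\log N)$. Blackburn and Etzion asked
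what happens when $\ell=\lfloor\alpha N\rfloor$, which is the regime studied in
\cite{KK08}. They also asked for explicit constructions.

In this paper we show that for every $q$ and $d\ge2$ there is an $\alpha>0$ such
that
\[
\cA_q(N,2d,\ell)=\bigl(1-O(N^{-1/(3d)})\bigr)\,\cB_q(N,2d,\ell)
\qquad\text{for all } d\le\ell\le\alpha N .
\]
For $d=2$, any $\alpha<1/(10q+17)$ will do. We do not reach the full range
$\ell\le N/2$, which remains open.

The closest precedent for our method is the ``block spreading'' construction of
Wilson \cite{Wi74}, extended by Blanchard \cite{Bl95}. It turns a design of prime
power index into one of index one, by inflating the points and separating the
blocks through a common subset with a linear function. Giving every overlap its
own coordinates would, in our setting, require exponentially large $N$. The main
work of this paper is to carry out the separation with $O(\ell)$ coordinates.
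For this we use the series, parallel and feedback connections familiar from
linear systems theory \cite{Ka80}, together with bivariate linearized
interpolation of the kind used for decoding in \cite{KK08}.

The paper is arranged as follows.

In Section~\ref{sec:prelim} we fix notation and construct a packing with
multiplicities in an auxiliary space $B$ of dimension $O(\log N)$. In
Section~\ref{sec:transfer} we attach a ``transfer function'' to a system of
parity checks. It is a function of the subspace $T$ along which two codewords
might overlap. In Section~\ref{sec:elim} we show that $O(\ell)$ coordinates
suffice for a transfer function to recognize $T\cap B$ and to respond to it in a
prescribed way. In Section~\ref{sec:codes} we construct the codes and prove the
main result, Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Dimensions and linear maps are over $\F_q$ unless another field is named. We
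write $\cP(W,\ell)$ for the set of $\ell$-dimensional subspaces of $W$, and
identify $\Hom(W/T,S)$ with the space of linear maps $W\to S$ that vanish on
$T$. A subset of $\cP(W,\ell)$ has minimum distance at least $2d$ exactly when
no two of its members share a subspace of dimension $t=\ell-d+1$.

We write $x^{[i]}$ for $x^{q^i}$. A linearized polynomial
$p(x)=\sum_{i\le n}p_ix^{[i]}$ with $p_n\ne0$ has \emph{$q$-degree} $n$. The
following facts are standard \cite{Or33,LN97}. Linearized polynomials over a
field form a ring under addition and composition. Any $p$ can be written as
$Q\circ e+M$ with $M$ of smaller $q$-degree than a given monic $e$, so every left
ideal is principal. The monic polynomial whose roots are the elements of a finite
$\F_q$-subspace is linearized. If $z_1,\dots,z_n$ are independent over $\F_q$,
then the \emph{Moore matrix} $(z_i^{[s+j]})_{1\le i\le n,\,0\le j<n}$ is
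nonsingular for every $s$.

We also use maximum rank-distance codes \cite{De78,Ga85} in the following form.
If $\dim X=\ell\le\dim X'$, then $\Hom(X,X')$ has a subspace of dimension
$t\dim X'$ in which no nonzero map vanishes on a $t$-dimensional subspace of $X$.

Throughout, $q$ and $d\ge2$ are fixed, $\ell\ge d$, and $b$ is an integer that is
sufficiently large in terms of $q$ and $d$. We put
\[
r=d-1,\qquad t=\ell-r,\qquad c=\min\{b,\ell\},\qquad k=b+r,
\]
and we fix a space
\[
W_0=A\oplus B,\qquad \dim A=\ell-c,\qquad \dim B=b+c .
\]
A \emph{face} of $\nu\in\cP(B,c)$ is a subspace of $\nu$ of codimension at most
$r$. Every face is the kernel of a map $\nu\to\F_q^r$, so $\nu$ has at most
$q^{rb}$ faces.

\subsection{A Packing with Multiplicities}

\begin{lem}\label{lem:base}
There is a family $\cN\subseteq\cP(B,c)$ such that, for $0\le i\le r$, every
$(c-i)$-dimensional subspace of $B$ lies in at most $q^{bi}$ members of $\cN$,
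and
\[
|\cN|\ge(1-q^{-b/3})^2\,q^{bc}\prod_{s=d}^{c}\frac{1-q^{-b-s}}{1-q^{-s}} .
\]
\end{lem}

\begin{proof}
Put $\epsilon=q^{-b/3}$ and $\mu_i=\prod_{s=1}^i(1-q^{-b-s})/(1-q^{-s})$. Then
$\mu_i$ increases with $i$, and $\gc{b+i}{i}=q^{bi}\mu_i$. Select each element of
$\cP(B,c)$ independently with probability $(1-\epsilon)/\mu_r$. For
$1\le i\le r$, a subspace $\tau$ of dimension $c-i$ lies in $\gc{b+i}{i}$
elements, of which at most $(1-\epsilon)q^{bi}$ are selected on average. Call
$\tau$ overloaded if more than $q^{bi}$ are selected, and discard every selected
$\nu$ that has an overloaded face.

Given that $\nu$ is selected, a particular face is overloaded only if at least
$q^{bi}$ other elements containing it are selected. By the Chernoff bound this
has probability at most $\exp(-\epsilon^2q^{b}/2)$. So $\nu$ is discarded with
probability at most $q^{rb}\exp(-q^{b/3}/2)\le\epsilon$. The expected number of
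survivors is at least $(1-\epsilon)^2q^{bc}\mu_c/\mu_r$.
\end{proof}

Each member of $\cN$ will give rise to about $q^{mt-bc}$ codewords. Comparison
with (\ref{eq:packing}) shows that this is the required number.

\subsection{Types}

Let $\cT$ be the set of all $T\in\cP(W_0,t)$ with $\dim(T\cap B)\le c$. The
\emph{type} of $T\in\cT$ is $\tau=T\cap B$. Since $\dim\tau\ge t-\dim A=c-r$, we
have
\[
\dim\tau=c-r+j\qquad\text{for some }0\le j\le r .
\]
We call $j$ the \emph{defect} of $T$, or of $\tau$.

Let $\Lambda\subseteq W_0^*$ be the annihilator of $T$; it has dimension $k$.
Restriction to $B$ maps $\Lambda$ onto the annihilator $\tau^\perp\subseteq B^*$
of $\tau$, which has dimension $k-j$. The kernel $\Lambda_0$ of this restriction
therefore has dimension $j$.

\section{Transfer Functions}
\label{sec:transfer}

\subsection{Realizations}

\begin{defi}
Let $\Phi$ assign a linear map $\Phi(T):X\to X'$ to every $T\in\cT$. A
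\emph{realization} of $\Phi$ consists of spaces $S$ and $\Sigma$ and linear maps
\[
H:\Hom(W_0,S)\to\Sigma,\qquad I:X\to\Sigma,\qquad O:\Hom(W_0,S)\to X',
\]
none depending on $T$, such that for every $T\in\cT$ the restriction $H_T$ of $H$
to $\Hom(W_0/T,S)$ is bijective and
\[
\Phi(T)=O\,H_T^{-1}I .
\]
We call $\Phi$ the \emph{transfer function} of the realization. The \emph{cost}
of $\Phi$ is the least possible value of $\dim S$.
\end{defi}

The map $H$ should be thought of as a system of parity checks. The definition is
made for the sake of the following immediate consequence. If $Hf=Ix$ and
$Hf'=Ix'$, and if $f$ and $f'$ agree on some $T\in\cT$, then
\begin{equation}\label{eq:collision}
Of-Of'=\Phi(T)(x-x'),\qquad\text{and }f=f'\text{ if }x=x' .
\end{equation}

\begin{lem}\label{lem:connect}
Composition with constant linear maps does not increase the cost. The cost of a
direct sum, sum or composition of two functions is at most the sum of their
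costs. If $J:X'\to X$ is a constant linear map and $1-J\Phi(T)$ is invertible for
all $T\in\cT$, then the cost of $\Phi(1-J\Phi)^{-1}$ is at most that of $\Phi$.
\end{lem}

\begin{proof}
Constant maps are absorbed into $I$ and $O$. Direct sums, and hence sums, are
realized on $S_1\oplus S_2$ in the obvious way. For $\Phi_2\Phi_1$, take
\[
H(f_1,f_2)=(H_1f_1,\;H_2f_2-I_2O_1f_1),\qquad Ix=(I_1x,0),\qquad
O(f_1,f_2)=O_2f_2 .
\]
For the last claim, replace $H$ by $H'=H-IJO$. Suppose that $f$ vanishes on $T$
and $H'f=Ix$. With $\tilde x=x+JOf$ we have $Hf=I\tilde x$, so
$Of=\Phi(T)\tilde x$ and $\tilde x=(1-J\Phi(T))^{-1}x$. Taking $x=0$ shows that
$H'_T$ is injective, and hence bijective. The transfer function is as claimed.
\end{proof}

\subsection{A Basic Realization}

Put $\eta=1+(q^r-1)/(q-1)$. We use three fields
$L\subseteq K_0\subset K=K_0(\omega)$, where
\[
[L:\F_q]=(2r+3)b,\qquad [K:K_0]=\eta,
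\]
and $[K_0:\F_q]$ is the largest multiple of $(2r+3)b$ not exceeding
$\ell+q^{db}$. Write $\kappa=[K:\F_q]$, $n_1=q^{rb}$ and $n_2=br+(r+1)k$. Since
$b$ is large,
\begin{equation}\label{eq:fields}
[K_0:\F_q]\ge\ell,\qquad [K:L]\ge n_1n_2,\qquad \kappa\le\eta(\ell+q^{db}).
\end{equation}

Choose injective linear maps $u_0:B^*\to L$ and $v_0:A^*\to K_0$, and regard both
as functions on $W_0^*$ by restriction of functionals. Define linear maps
$u,v:W_0^*\to K$ by
\[
u=u_0^{[r]},\qquad v=v_0+\omega u_0 .
\]

\begin{lem}\label{lem:basis}
For every $T\in\cT$, the $k$ functions
\begin{equation}\label{eq:basis}
u^{[0]},\dots,u^{[b-1]},\;v^{[0]},\dots,v^{[r-1]}
\end{equation}
restrict to a $K$-basis of $\Hom(\Lambda,K)$.
\end{lem}

\begin{proof}
Evaluate the functions at a basis of $\Lambda$ whose first $j$ members span
$\Lambda_0$. Since $v^{[s]}=v_0^{[s]}+\omega^{q^s}u_0^{[s]}$, the resulting
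determinant expands as
\[
\sum_{\mathcal J\subseteq\{0,\dots,r-1\}}
D_{\mathcal J}\,\omega^{\sum_{s\in\mathcal J}q^s},\qquad D_{\mathcal J}\in K_0 .
\]
The exponents of $\omega$ are distinct and smaller than $\eta$, so it suffices to
find one nonzero $D_{\mathcal J}$. For $\mathcal J=\{j,\dots,r-1\}$, the columns
of $D_{\mathcal J}$ are the values of $v_0^{[0]},\dots,v_0^{[j-1]}$ and of
$u_0^{[j]},\dots,u_0^{[k-1]}$. Now $u_0$ vanishes on $\Lambda_0$ and is injective
on $\Lambda/\Lambda_0$, while $v_0$ is injective on $\Lambda_0$. The matrix is
thus block triangular, with two nonsingular Moore matrices as diagonal blocks.
\end{proof}

Identify $\Hom(W_0,K)$ with $W_0^*\otimes K$, so that
$\Hom(W_0/T,K)=\Lambda\otimes K$. For a linear map $\varphi:W_0^*\to K$, let
$\Delta\mapsto\langle\Delta,\varphi\rangle$ be its $K$-linear extension to
$W_0^*\otimes K$. If $\varphi$ is a linearized polynomial in $u$, then
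$\langle\Delta,\varphi\rangle$ depends only on $\Delta|_B$, and we use the same
notation for maps defined only on $B$.

By Lemma~\ref{lem:basis}, for $\mathbf a\in K^b$ and $\mathbf z\in K^r$ there is
a unique $\Delta=E_T(\mathbf a,\mathbf z)$ in $\Lambda\otimes K$ with
\[
\langle\Delta,u^{[i]}\rangle=a_i\quad(0\le i<b),\qquad
\langle\Delta,v^{[s]}\rangle=z_s\quad(0\le s<r).
\]
The $K$-linear map $E_T:K^k\to\Hom(W_0,K)$ has cost at most $\kappa$: take $S=K$,
let $H$ consist of these $k$ pairings, and let $I$ and $O$ be identity maps.
Composing with $H$ shows that the identity on $K^k$ also has cost at most
$\kappa$.

Call a function $\cT\to K$ \emph{elementary} if it has the form
$T\mapsto\langle E_T(\zeta),\varphi\rangle$ with $\zeta\in K^k$ and $\varphi$
fixed. Thus the coordinates of a fixed $\varphi$ in the basis (\ref{eq:basis})
are elementary, and so are the constants. We regard a $K$-valued function as a
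multiplication operator on $K$. An elementary function then has cost at most
$\kappa$, since it acts by $z\mapsto\langle E_T(z\zeta),\varphi\rangle$. By
Lemma~\ref{lem:connect}, a product of $n\ge1$ elementary functions has cost at
most $n\kappa$. More generally, a matrix of polynomials in elementary functions
has cost at most $n\kappa$, where $n$ depends only on the polynomials.

\subsection{Evaluation by Feedback}

The next lemma allows a polynomial of high degree to be evaluated at no extra
cost, provided that the data are small. Let $\cF$ be the space of polynomials
$F(x)=\sum_{i=1}^{n_1}F_ix^i$ with coefficients $F_i\in L^{n_2}$.

\begin{lem}\label{lem:eval}
Let $\phi:\cT\to K$ take all its values in $L$. Then the cost of the evaluation
map $\cF\to L^{n_2}$, $F\mapsto F(\phi(T))$, is at most the cost of $\phi$.
\end{lem}

\begin{proof}
By (\ref{eq:fields}) we may identify $\cF=(L^{n_2})^{n_1}$ with an $L$-subspace
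of $K$. Let $J:K\to K$ be the $L$-linear map that sends $(F_1,\dots,F_{n_1})$ to
$(F_2,\dots,F_{n_1},0)$ and vanishes on a complement of $\cF$. It is nilpotent
and commutes with $\phi(T)$. By Lemma~\ref{lem:connect}, the cost of
\[
\phi(1-J\phi)^{-1}=\sum_{i\ge1}\phi^iJ^{i-1}
\]
is at most that of $\phi$. The first component of the image of $F$ under this map
is $F(\phi(T))$.
\end{proof}

\section{Recognizing the Type}
\label{sec:elim}

By Lemma~\ref{lem:basis}, each $T\in\cT$ determines linearized polynomials
$p,g,\beta,e$ over $K$ such that
\begin{equation}\label{eq:relations}
p(u)=\beta(v)\quad\text{and}\quad e(v)=g(u)\qquad\text{on }\Lambda .
\end{equation}
Here $p$ and $e$ are monic of $q$-degrees $b$ and $r$, while $g$ and $\beta$ have
$q$-degrees less than $b$ and $r$, respectively. All their coefficients are
elementary. We will eliminate $v$ from (\ref{eq:relations}). Since only $\beta$
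and $e$ involve $v$, the formulas for doing so depend on $q$ and $r$ alone. This
is what keeps the cost a bounded multiple of $\kappa$.

\subsection{Elimination for Linearized Polynomials}

For the moment, let the coefficients $\beta_s,e_s$ $(0\le s<r)$ be
indeterminates, and let $\cR$ be the polynomial ring that they generate over
$\F_q$. Division by $e$ gives
\begin{equation}\label{eq:division}
\beta(x)^{[s]}=Q_s(e(x))+M_s(x),\qquad 0\le s<r,
\end{equation}
where $Q_s$ and $M_s$ are linearized polynomials over $\cR$ of $q$-degrees less
than $s$ and $r$, respectively. Let $M$ be the $r\times r$ matrix whose row $s$
lists the coefficients of $M_s$.

\begin{lem}\label{lem:elim}
There are linearized polynomials $G$ and $\tilde G$ over $\cR$, with $G$ monic of
$q$-degree $r$ and $\tilde G$ of $q$-degree less than $r$, such that
$G\circ\beta=\tilde G\circ e$ and the following holds. Specialize the
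indeterminates in an algebraically closed field containing $\F_q$, and let $j$ be
the $q$-degree of the greatest common right divisor of $\beta$ and $e$. Then
\[
\rank M=r-j,\qquad G_s=\tilde G_s=0\quad\text{for }s<j .
\]
\end{lem}

\begin{proof}
With indeterminate coefficients $e$ is separable. Its roots form an
$r$-dimensional space on which $\beta$ is linear, so
$G(x)=\prod_{e(\rho)=0}(x-\beta(\rho))$ is linearized. Its coefficients are
symmetric in the roots and so lie in $\cR$. Since $G\circ\beta$ vanishes at all
$q^r$ roots of $e$, division by $e$ leaves no remainder; let $\tilde G$ be the
quotient. If $z$ is a further indeterminate and $e(\rho_0)=z$, then
\begin{equation}\label{eq:resultant}
\prod_{e(\rho)=z}(x-\beta(\rho))=G(x-\beta(\rho_0))=G(x)-\tilde G(z).
\end{equation}
This is an identity in $\cR[x,z]$. It survives specialization if roots are
counted with multiplicity.

Now specialize, and write $\beta=\beta'\circ h$ and $e=e'\circ h$, where $h$ is
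the monic greatest common right divisor. The left side of (\ref{eq:resultant})
becomes $\prod_{e'(\rho)=z}(x-\beta'(\rho))^{q^j}$. This is the $q^j$-th power of
a polynomial in $x$ and $z$, so $G_s=\tilde G_s=0$ for $s<j$.

Let $\cL$ be the ring of linearized polynomials over the field. We have
$\cL\beta+\cL e=\cL h$, so the classes of $\beta^{[0]},\beta^{[1]},\dots$ span
$\cL h/\cL e$, which has dimension $r-j$ over the field. If one of these classes
depends linearly on the preceding ones, then, on taking $q$-th powers, so does
every later one. Hence the first $r$ classes span, and $\rank M=r-j$.
\end{proof}

\subsection{The Polynomial of a Type}

For a type $\tau$ of defect $j$, define
\[
P_\tau(x)=\prod_{\lambda\in\tau^\perp}(x-u(\lambda))^{q^j}\in L[x].
\]
This is a monic linearized polynomial of $q$-degree $k$, and its roots determine
$\tau$. Its coefficient of $x^{[j]}$, which we denote by $\delta_\tau$, is
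nonzero, because $P_\tau$ is the $q^j$-th power of a separable linearized
polynomial.

From now on, $G$, $\tilde G$, $Q_s$ and $M$ are evaluated at the polynomials
$\beta$ and $e$ of (\ref{eq:relations}).

\begin{lem}\label{lem:type}
If $T\in\cT$ has type $\tau$ and defect $j$, then $\rank M\le r-j$ and
\[
P_\tau=G\circ p-\tilde G\circ g,\qquad
\delta_\tau=G_j\,p_0^{[j]}-\tilde G_j\,g_0^{[j]} .
\]
\end{lem}

\begin{proof}
On $\Lambda_0$ we have $u=0$ and $v$ is injective. By (\ref{eq:relations}), both
$\beta$ and $e$ vanish on the $j$-dimensional space $v(\Lambda_0)$, so they have
a common right divisor of $q$-degree $j$. Lemma~\ref{lem:elim} gives
$\rank M\le r-j$ and $G_s=\tilde G_s=0$ for $s<j$.

It follows that $P=G\circ p-\tilde G\circ g$, which is monic of $q$-degree $k$,
is the $q^j$-th power of a monic polynomial of degree $q^{k-j}$. On $\Lambda$,
\[
G(p(u))=G(\beta(v))=\tilde G(e(v))=\tilde G(g(u)),
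\]
so $P$ vanishes at the $q^{k-j}$ elements of $u(\Lambda)$. Thus $P=P_\tau$.
Comparing coefficients of $x^{[j]}$ gives the formula for $\delta_\tau$.
\end{proof}

\begin{lem}\label{lem:inverse}
For $0\le j<r$ there are a power $\gamma_j$ of $q$ and an $r\times r$ matrix
$M_j^+$ of polynomials in the $\beta_s$, the $e_s$, $p_0$ and $g_0$, both
depending only on $q$, $r$ and $j$, such that
\[
M\,M_j^+M=\delta_\tau^{\gamma_j}M
\]
whenever $T\in\cT$ has type $\tau$ and defect $j$.
\end{lem}

\begin{proof}
Let $\mathfrak a\subseteq\cR$ be the ideal generated by the minors of order $r-j$
of $M$. At any zero of $\mathfrak a$ over $\overline{\F}_q$ we have
$\rank M<r-j$, so $G_j=\tilde G_j=0$ by Lemma~\ref{lem:elim}. By Hilbert's
Nullstellensatz, $G_j^{\gamma_j}$ and $\tilde G_j^{\gamma_j}$ lie in
$\mathfrak a$ for some power $\gamma_j$ of $q$. By Lemma~\ref{lem:type},
$\delta_\tau^{\gamma_j}$ is then a combination of these minors, with coefficients
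that are fixed elements of $\cR[p_0,g_0]$.

Let $\mu$ be one such minor, with rows $\mathcal I$ and columns $\mathcal J$. Let
$X_\mu$ have the adjugate of the corresponding submatrix in rows $\mathcal J$ and
columns $\mathcal I$, and zeros elsewhere. The entries of $\mu M-MX_\mu M$ are
the determinants obtained by bordering that submatrix with one row and one column
of $M$. They vanish because $\rank M\le r-j$. Take $M_j^+$ to be the same
combination of the $X_\mu$.
\end{proof}

\subsection{Prescribed Responses}

Say that $\theta\in L$ \emph{separates} $\nu\in\cP(B,c)$ if the values
$P_\tau(\theta)$, as $\tau$ runs over the faces of $\nu$, are distinct and
nonzero. The $P_\tau$ are distinct monic polynomials of degree $q^k\le q^{2b}$,
so at most $n_1^2q^{2b}=q^{-b}|L|$ elements fail to separate a given $\nu$.

Put $Y=\F_q^{br}$. The following theorem is all that the code construction
requires from Sections~\ref{sec:transfer} and~\ref{sec:elim}.

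\begin{thm}\label{thm:response}
There is an integer $n_0$, depending only on $q$ and $d$, with the following
property. For every $\theta\in L$ there is a transfer function
\[
\Psi(T):\cF\to Y\oplus\Hom(W_0,K)
\]
of cost at most $n_0\kappa$ such that, whenever $\theta$ separates $\nu$ and
elements $y_\tau\in Y$ and $\xi_\tau\in\Hom(B/\tau,L)$ are given for all faces
$\tau$ of $\nu$, some $F\in\cF$ satisfies
\[
\Psi(T)F=(y_\tau,\Delta),\qquad \Delta|_T=0,\qquad \Delta|_B=\xi_\tau
\]
for every $T\in\cT$ whose type $\tau$ is a face of $\nu$. Here $\Delta$ may
depend on $T$.
\end{thm}

\begin{proof}
We construct $\Psi$ as the composition of two stages.

\emph{First stage.} The functions $p(\theta)$ and $g(\theta)$ are elementary.
Indeed, with $\zeta=(\theta^{[0]},\dots,\theta^{[b-1]},0,\dots,0)$,
\[
p(\theta)=\langle E_T(\zeta),\theta^{q^b-1}u-u^{[b]}\rangle,\qquad
g(\theta)=\langle E_T(\zeta),v^{[r]}\rangle .
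\]
By Lemma~\ref{lem:type}, the $L$-valued function
\[
\phi(T)=P_\tau(\theta)=G(p(\theta))-\tilde G(g(\theta))
\]
is a polynomial in $2r+2$ elementary functions, and this polynomial depends only
on $q$ and $r$. The first stage is $F\mapsto F(\phi(T))$. By
Lemma~\ref{lem:eval}, its cost is at most $\kappa$ times a function of $q$ and
$r$. We write its output as
\[
(y,\mathbf x,\mathbf x_0,\dots,\mathbf x_{r-1})\in
L^{br}\times(L^k)^{r+1}=L^{n_2}.
\]

\emph{Second stage.} By (\ref{eq:relations}) and (\ref{eq:division}),
\[
p(u)^{[s]}-Q_s(g(u))=M_s(v)\quad\text{on }\Lambda,\qquad 0\le s<r .
\]
The left side is monic of $q$-degree $b+s$ in $u$. Let $Z_{ss'}$ be its
coefficient of $u^{[b+s']}$. The $r\times r$ matrix $Z$ is unitriangular. Its
entries are polynomials, depending only on $q$ and $r$, in the $\beta_s$, the
$e_s$, and the $p_{b-i}$ and $g_{b-i}$ with $1\le i\le r$. Write
$\mathbf u(\Delta)=(\langle\Delta,u^{[b+s]}\rangle)_{0\le s<r}$. Pairing the last
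display with $E_T(0,\mathbf z)$ gives
\begin{equation}\label{eq:ZM}
Z\,\mathbf u(E_T(0,\mathbf z))=M\mathbf z\qquad(\mathbf z\in K^r).
\end{equation}
For $\mathbf x=(\mathbf a,\mathbf a')\in K^b\times K^r$, define the $K$-linear
maps
\[
\Delta_0(\mathbf x)=E_T(\mathbf a,0),\qquad
\mathbf w(\mathbf x)=\mathbf a'-\mathbf u(\Delta_0(\mathbf x)).
\]
The second stage applies a fixed projection $L^{br}\to Y$ to $y$, and outputs the
result together with
\[
\Delta=\Delta_0(\mathbf x)+E_T(0,\mathbf z),\qquad\text{where}\quad
\mathbf z=\sum_{j=0}^{r-1}M_j^+Z\,\mathbf w(\mathbf x_j).
\]
This stage is assembled from constant maps and from boundedly many copies of
$E_T$, of the identity on $K^k$, and of elementary functions. By
Lemma~\ref{lem:connect}, its cost is also at most $\kappa$ times a function of
$q$ and $r$.

\emph{Choice of $F$.} For a face $\tau$ of $\nu$ with defect $j$, set
$y=y_\tau$ and $\mathbf x=(\langle\xi_\tau,u^{[i]}\rangle)_{0\le i<k}\in L^k$. If
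$j<r$, set $\mathbf x_j=\delta_\tau^{-\gamma_j}\mathbf x$. Set all remaining
$\mathbf x_i$ to zero. There are at most $n_1$ faces, and the points
$P_\tau(\theta)$ are distinct and nonzero. So interpolation gives an $F\in\cF$
that takes these prescribed values at these points.

Let $T$ have type $\tau$. The output $\Delta$ lies in $\Lambda\otimes K$, so it
vanishes on $T$. Since $\Lambda$ restricts onto $\tau^\perp$, there is a
$\Delta^*\in\Lambda\otimes K$ with $\Delta^*|_B=\xi_\tau$. The difference
$\Delta^*-\Delta_0(\mathbf x)$ pairs to zero with $u^{[0]},\dots,u^{[b-1]}$, so
it equals $E_T(0,\mathbf z^*)$ for some $\mathbf z^*$. Its image under
$\mathbf u$ is $\mathbf w(\mathbf x)$, so (\ref{eq:ZM}) gives
$Z\mathbf w(\mathbf x)=M\mathbf z^*$. If $j<r$, then by Lemma~\ref{lem:inverse},
\[
M\mathbf z=\delta_\tau^{-\gamma_j}MM_j^+M\mathbf z^*=M\mathbf z^* .
\]
If $j=r$, then $M=0$ and the equality $M\mathbf z=M\mathbf z^*$ is trivial. In
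either case (\ref{eq:ZM}) shows that $\Delta-\Delta^*=E_T(0,\mathbf z-\mathbf z^*)$
pairs to zero with all of $u^{[0]},\dots,u^{[k-1]}$. Its restriction to $B$ lies
in $\tau^\perp\otimes K$, where $\dim\tau^\perp\le k$ and $u$ is injective on
$\tau^\perp$. By the nonsingularity of Moore matrices this restriction is zero,
so $\Delta|_B=\xi_\tau$.
\end{proof}

\begin{exam}\label{ex:d2}
Let $d=2$, so that $r=1$ and $\eta=2$. Then $M=(\beta_0)$ and $Z=(1)$, and we may
take $\gamma_0=1$ and
\[
\phi=p(\theta)^q+e_0\beta_0^{q-1}p(\theta)-\beta_0^q\,g(\theta),\qquad
M_0^+=e_0\beta_0^{q-2}p_0-\beta_0^{q-1}g_0 .
\]
In units of $\kappa$, the first stage costs at most $3q+2$. In the second stage,
$M_0^+$ costs at most $2q$ and $\mathbf w$ at most $2$, while $\Delta_0$, the
final $E_T$ and the passage of $y$ cost at most $1$ each. Thus $n_0=5q+7$ is
admissible.
\end{exam}

\section{A Code Construction}
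\label{sec:codes}

\subsection{The Codewords}

Suppose that
\begin{equation}\label{eq:room}
m=N-\ell\ge(n_0+1)\,\eta\,(\ell+q^{db}).
\end{equation}
Take the family $\cN$ of Lemma~\ref{lem:base}. By averaging, some $\theta\in L$
separates all but a fraction $q^{-b}$ of its members; let $\cN'$ be the set of
those it separates. Fix a realization $(S,\Sigma,H,I,O)$ of the function $\Psi$
of Theorem~\ref{thm:response} with $\dim S\le n_0\kappa$, and let $O_1$ and $O_2$
be the two components of $O$.

By (\ref{eq:fields}) and (\ref{eq:room}), the number $\kappa'=m-\dim S$ satisfies
$\kappa'\ge\kappa\ge\ell$. Let $K'$ be a vector space of dimension $\kappa'$
containing $K$. Write $K'=B'\oplus S'$, where $B'$ is a $b$-dimensional subspace
of $L$. The ambient space of the code is
\[
W=W_0\oplus S\oplus S',\qquad \dim W=(\ell+b)+\dim S+(\kappa'-b)=N .
\]

For $0\le i\le r$, let $Y_i\subseteq Y$ be the span of the first $bi$ coordinate
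vectors, and let $\pi_i$ be the coordinate projection onto $Y_i$. We make the
following choices.
\begin{itemize}
\item For each $\tau\in\cP(B,c-i)$, an injection $\chi_\tau$ from
$\{\nu\in\cN':\nu\supseteq\tau\}$ into $Y_i$. This is possible by
Lemma~\ref{lem:base}.
\item For each $\nu\in\cN'$, a complement $\nu^\circ$ of $\nu$ in $B$, an
isomorphism $\iota_\nu:B'\to\nu^\circ$, and a maximum rank-distance code
$\cM_\nu\subseteq\Hom(A\oplus\nu,K')$ of dimension $t\kappa'$.
\item For each face $\tau$ of $\nu\in\cN'$, of codimension $i$, an isomorphism
$\xi_{\nu,\tau}:Y_i\to\Hom(B/(\tau+\nu^\circ),B')$. Both spaces have dimension
$bi$.
\item For each $\nu\in\cN'$ and $y\in Y$, an element $F_{\nu,y}\in\cF$ given by
Theorem~\ref{thm:response} for the data
\begin{equation}\label{eq:data}
y_\tau=\pi_iy+\chi_\tau(\nu),\qquad \xi_\tau=\xi_{\nu,\tau}(\pi_iy),
\end{equation}
where $i$ is the codimension of $\tau$ in $\nu$.
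\end{itemize}
Offsets $y_0\in Y$ and $\psi_\nu\in\Hom(A\oplus\nu,K')$ will be chosen in
Lemma~\ref{lem:count}.

\begin{defi}
A \emph{message} is a tuple $(\nu,y,f,\psi)$ with $\nu\in\cN'$, $y\in Y$,
$f\in\Hom(W_0,S)$ and $\psi\in\Hom(A\oplus\nu,K')$ such that
$\psi(\nu)\subseteq S'$ and
\begin{align}
Hf&=IF_{\nu,y},\label{eq:c1}\\
O_1f&=y+y_0,\label{eq:c2}\\
\psi+(O_2f)|_{A\oplus\nu}&\in\psi_\nu+\cM_\nu .\label{eq:c3}
\end{align}
Let $\psi_1$ and $\psi_2$ be the components of $\psi$ in $B'$ and $S'$. The
\emph{codeword} of the message is
\[
V=\{\bar x+f(\bar x)+\psi_2(x):x\in A\oplus\nu\}\subseteq W,
\qquad\text{where }\bar x=x+\iota_\nu\psi_1(x)\in W_0 .
\]
\end{defi}

The space $V$ has dimension $\ell$ and projects injectively to $W_0$. Since
$\psi_1$ vanishes on $\nu$, its projection meets $B$ exactly in $\nu$.

\subsection{Minimum Distance}

\begin{lem}\label{lem:distance}
The codewords of two distinct messages intersect in dimension less than $t$.
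\end{lem}

\begin{proof}
Suppose that the codewords of $(\nu,y,f,\psi)$ and $(\nu',y',f',\psi')$ share a
subspace of dimension $t$, and let $T$ be its projection to $W_0$. Then
$\dim T=t$ and $\tau=T\cap B\subseteq\nu\cap\nu'$. So $T\in\cT$, and $\tau$ is a
face of both $\nu$ and $\nu'$, say of codimension $i$. The maps $f$ and $f'$
agree on $T$, so (\ref{eq:c1}) and (\ref{eq:collision}) give
\begin{equation}\label{eq:diff}
Of-Of'=\Psi(T)F_{\nu,y}-\Psi(T)F_{\nu',y'} .
\end{equation}

By (\ref{eq:c2}) and (\ref{eq:data}), the first component of (\ref{eq:diff})
reads
\[
y-y'=\pi_i(y-y')+\chi_\tau(\nu)-\chi_\tau(\nu').
\]
The right side lies in $Y_i$. Hence $y-y'\in Y_i$, and then
$\chi_\tau(\nu)=\chi_\tau(\nu')$. We conclude that $\nu=\nu'$.

The second component of (\ref{eq:diff}) now shows that $\Delta=O_2f-O_2f'$
vanishes on $T$ and satisfies $\Delta|_B=\xi_{\nu,\tau}(y-y')$. In particular
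$\Delta$ vanishes on $\nu^\circ$. Let $T_0$ be the projection of $T$ to
$A\oplus\nu$ along $\nu^\circ$. It has dimension $t$, and $\Delta$ vanishes on it
because $T_0\subseteq T+\nu^\circ$. The maps $\psi$ and $\psi'$ agree on $T_0$,
because each of them can be read off there from the common subspace of the two
codewords. By (\ref{eq:c3}), the map $\psi-\psi'+\Delta|_{A\oplus\nu}$ belongs to
$\cM_\nu$. As it vanishes on $T_0$,
\begin{equation}\label{eq:zero}
\psi-\psi'+\Delta|_{A\oplus\nu}=0 .
\end{equation}

On $\nu$, the map $\psi-\psi'$ takes values in $S'$ and $\Delta$ takes values in
$B'$. Thus $\Delta$ vanishes on $\nu$, and so on all of $B$. Since
$\xi_{\nu,\tau}$ is injective, $y=y'$. Now (\ref{eq:collision}) gives $f=f'$.
Therefore $\Delta=0$, and (\ref{eq:zero}) gives $\psi=\psi'$.
\end{proof}

\subsection{Size}

\begin{lem}\label{lem:count}
The offsets can be chosen so that there are at least $|\cN'|\,q^{mt-bc}$
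messages.
\end{lem}

\begin{proof}
Since $H_T$ is bijective, $H$ is surjective and $\dim\Sigma=k\dim S$. For each
pair $(\nu,y)$, equation (\ref{eq:c1}) therefore has
$q^{(\ell+b-k)\dim S}=q^{t\dim S}$ solutions $f$. Each resulting triple
$(\nu,y,f)$ satisfies (\ref{eq:c2}) for exactly one $y_0\in Y$. So, for some
$y_0$, at least $|\cN'|\,q^{t\dim S}$ triples satisfy both equations.

For each $\nu$ there are $q^{\ell\kappa'-bc}$ maps $\psi$ with
$\psi(\nu)\subseteq S'$, and $\cM_\nu$ has $q^{r\kappa'}$ cosets. For a suitable
$\psi_\nu$, the triples with this $\nu$ have on average at least
$q^{t\kappa'-bc}$ completions satisfying (\ref{eq:c3}). Finally,
$\dim S+\kappa'=m$.
\end{proof}

We can now compare the codes with the packing bound.

\begin{thm}\label{thm:main}
For every prime power $q$ and every $d\ge2$ there is an $\alpha_0(q,d)>0$ such
that, if $0<\alpha<\alpha_0(q,d)$, then
\[
\cA_q(N,2d,\ell)\ge\bigl(1-O(N^{-1/(3d)})\bigr)\,
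\frac{\gc{N}{\ell-d+1}}{\gc{\ell}{\ell-d+1}}
\qquad\text{for all }d\le\ell\le\alpha N .
\]
The implied constant depends only on $q$, $d$ and $\alpha$. One may take
$\alpha_0(q,2)=1/(10q+17)$.
\end{thm}

\begin{proof}
Assume (\ref{eq:room}). By Lemmas~\ref{lem:base}, \ref{lem:distance}
and~\ref{lem:count},
\[
\cA_q(N,2d,\ell)\ge(1-q^{-b})(1-q^{-b/3})^2\,q^{mt}
\prod_{s=d}^{c}\frac{1-q^{-b-s}}{1-q^{-s}},
\]
while $\cB_q(N,2d,\ell)\le q^{mt}\prod_{s=d}^{\ell}(1-q^{-s})^{-1}$ by
(\ref{eq:packing}). The product $\prod_{s=d}^c(1-q^{-b-s})$ is at least
$1-q^{-b}$. So is $\prod_{s=c+1}^\ell(1-q^{-s})$, which is empty unless $c=b$.
Hence
\begin{equation}\label{eq:ratio}
\cA_q(N,2d,\ell)\ge(1-5q^{-b/3})\,\cB_q(N,2d,\ell).
\end{equation}

Put $\alpha_0=1/(1+(n_0+1)\eta)$. We may assume that $N$ is large. Let $b$ be the
largest integer with $(n_0+1)\eta\,q^{db}\le(1-\alpha/\alpha_0)N$. Then
(\ref{eq:room}) holds for all $\ell\le\alpha N$, and
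$q^{-b/3}=O(N^{-1/(3d)})$. The value for $d=2$ comes from Example~\ref{ex:d2}.
\end{proof}

Passing to orthogonal complements gives the corresponding result for
$N-\ell\le\alpha N$. The dependence on $q$ and $d$ disappears if $\ell/N$ tends
to zero.

\begin{cor}\label{cor:uniform}
For every $\epsilon>0$ there is an $\alpha>0$ such that
\[
(1-\epsilon)\,\cB_q(N,2d,\ell)\le\cA_q(N,2d,\ell)\le\cB_q(N,2d,\ell)
\]
for all prime powers $q$ and all $2\le d\le\ell\le\alpha N$.
\end{cor}

\begin{proof}
By (\ref{eq:packing}), the codes of \cite{KK08} attain at least a fraction
$\prod_{s\ge d}(1-q^{-s})\ge1-2q^{-d}$ of the packing bound. This leaves finitely
many pairs $(q,d)$. Theorem~\ref{thm:main} handles each of them once $\alpha$ is
small enough, since $N\ge1/\alpha$.
\end{proof}

\begin{exam}
Let $q=d=2$, and let $\ell\to\infty$ with $N\ge38\ell$. Then
\[
\frac{\cA_2(N,4,\ell)}{2^{(N-\ell)(\ell-1)}}\longrightarrow
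\prod_{s\ge2}\frac{1}{1-2^{-s}}\approx1.731 .
\]
Thus the largest codes have about $73\%$ more codewords than the
Reed-Solomon-like codes with the same parameters.
\end{exam}

\emph{Remark:} To come within a prescribed fraction of the packing bound, it
suffices by (\ref{eq:ratio}) to keep $b$ fixed. The objects $\cN$, $\theta$ and
$y_0$ then range over sets whose sizes are bounded independently of $N$ and
$\ell$. If $\ell\ge b+r$, we may take $\psi_\nu=0$, since the maps vanishing on
$\nu$ already meet all cosets of $\cM_\nu$ equally often. For each of the
boundedly many pairs $(\nu,y)$, the messages are the solutions of the linear
system (\ref{eq:c1})--(\ref{eq:c3}). In this sense the construction is explicit.

\section{Conclusions}

We have determined the largest size of a constant-dimension code up to a factor
$1+o(1)$ whenever the codeword dimension is at most a small constant fraction of
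the packet length. In this range the packing bound is asymptotically tight, so
the gap left by the Reed-Solomon-like construction is closed.

The natural complete statement is that
$\cA_q(N,2d,\ell)\sim\cB_q(N,2d,\ell)$ for all $d\le\ell\le N/2$. We have neither
proved nor disproved it. Our realization uses several copies of a field of degree
at least $\ell$, whereas $N=2\ell$ leaves room for only one. A second question
concerns decoding. A codeword can be recovered from any of its $t$-dimensional
subspaces by solving a linear system for each pair $(\nu,y)$, so erasures are
easily corrected. We have not extended the efficient error-correcting decoder of
\cite{KK08} to these codes.

\begin{thebibliography}{99}

\bibitem{KK08}
R.~K\"otter and F.~R. Kschischang, ``Coding for errors and erasures in random
network coding,'' \emph{IEEE Trans. Inform. Theory}, vol.~54, pp.~3579--3591,
2008.

\bibitem{De78}
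P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding
theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, pp.~226--241, 1978.

\bibitem{Ga85}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl.
Inform. Transm.}, vol.~21, pp.~1--12, 1985.

\bibitem{SKK08}
D.~Silva, F.~R. Kschischang, and R.~K\"otter, ``A rank-metric approach to error
control in random network coding,'' \emph{IEEE Trans. Inform. Theory}, vol.~54,
pp.~3951--3967, 2008.

\bibitem{WXS03}
H.~Wang, C.~Xing, and R.~Safavi-Naini, ``Linear authentication codes: bounds and
constructions,'' \emph{IEEE Trans. Inform. Theory}, vol.~49, pp.~866--872, 2003.

\bibitem{Ku25}
S.~Kurz, ``Constructions and bounds for subspace codes,'' arXiv:2112.11766,
version of December 2025.

\bibitem{ES09}
T.~Etzion and N.~Silberstein, ``Error-correcting codes in projective spaces via
rank-metric codes and Ferrers diagrams,'' \emph{IEEE Trans. Inform. Theory},
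vol.~55, pp.~2909--2919, 2009.

\bibitem{BE12}
S.~R. Blackburn and T.~Etzion, ``The asymptotic behavior of Grassmannian codes,''
\emph{IEEE Trans. Inform. Theory}, vol.~58, pp.~6605--6609, 2012.

\bibitem{ES13}
T.~Etzion and N.~Silberstein, ``Codes and designs related to lifted MRD codes,''
\emph{IEEE Trans. Inform. Theory}, vol.~59, pp.~1004--1017, 2013.

\bibitem{HK17}
D.~Heinlein and S.~Kurz, ``Asymptotic bounds for the sizes of constant dimension
codes and an improved lower bound,'' arXiv:1705.03835, 2017.

\bibitem{FR85}
P.~Frankl and V.~R\"odl, ``Near perfect coverings in graphs and hypergraphs,''
\emph{European J. Combin.}, vol.~6, pp.~317--326, 1985.

\bibitem{KSS22}
P.~Keevash, A.~Sah, and M.~Sawhney, ``The existence of subspace designs,''
arXiv:2212.00870, 2022.

\bibitem{Wi74}
R.~M. Wilson, ``Constructions and uses of pairwise balanced designs,'' in
\emph{Combinatorics}, Math. Centre Tracts, vol.~55, pp.~18--41, 1974.

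\bibitem{Bl95}
J.~L. Blanchard, ``A construction for Steiner 3-designs,'' \emph{J. Combin.
Theory Ser. A}, vol.~71, pp.~60--66, 1995.

\bibitem{Ka80}
T.~Kailath, \emph{Linear Systems}. Prentice-Hall, 1980.

\bibitem{Or33}
O.~Ore, ``On a special class of polynomials,'' \emph{Trans. Amer. Math. Soc.},
vol.~35, pp.~559--584, 1933.

\bibitem{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd~ed. Cambridge University
Press, 1997.

\end{thebibliography}

\end{document}
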